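\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Ground states on the Penrose tiling and deviation phenomena}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Schr\"odinger operators on the Penrose tiling with a weak potential that respects the tenfold symmetry. We prove that the ground state has the form conjectured by Kalugin and Katz: it is a continuous function on the tiling space times $e^{\kappa h}$, where $h$ is the height function of the arrows. We also compute exactly, in terms of $\kappa$, the exponent of the integrated density of states at the bottom of the spectrum. Outside a hypersurface of potentials the ground state is multifractal and the exponent is smaller than that of a crystal. The proof uses a nonlinear renormalization whose linear part is controlled by the action of the substitution on cohomology.
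\end{abstract}
\maketitle

\section{Introduction}
This paper is about the bottom of the spectrum of Schr\"odinger operators on a quasicrystal. The basic example lives on the vertices and edges of a Penrose rhombus tiling:
$$(Hf)(p)=\sum_{p'\sim p}\big(f(p)-f(p')\big)+V(p)f(p),$$
where $V(p)$ depends on the arrangement of rhombi around $p$. Let $E_0$ be the bottom of the spectrum and $N$ the integrated density of states. For a periodic operator in the plane, $H\psi=E_0\psi$ has a positive periodic solution and $N(E_0+\varepsilon)$ is of order $\varepsilon$. For an independent random potential, $N(E_0+\varepsilon)$ is smaller than any power of $\varepsilon$. For the Penrose tiling one would like to know:
\begin{enumerate}
\item What replaces the periodic ground state?
\item How does $N$ vanish at $E_0$?
\item Which invariants of the tiling decide the answers?
\end{enumerate}

Sutherland \cite{Su} observed that the arrows on the rhombi define a height function $h$, and that $e^{\kappa h}$ is an exact, multifractal ground state for a potential designed for that purpose; see also \cite{RGS}. Kalugin and Katz \cite{KK} conjectured that no tuning is needed: the ground state should be $e^{\kappa h}$ times a continuous function on the tiling space, with the class of $\kappa\,dh$ in the first cohomology acting as a conserved quantity. There is strong numerical evidence for this \cite{KK,MJ}. Rigorous results on these operators concern the existence of $N$ \cite{LS}, its jumps \cite{DEFM}, computer-assisted gaps \cite{HMT}, and the random walk without potential \cite{BT}. To our knowledge, neither the conjecture nor the behavior of $N$ at $E_0$ was established for any open set of potentials. We answer the three questions for all weak symmetric potentials.

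Our starting point is the work of Schmieding and Trevi\~no \cite{ST}. Extending \cite{Sa,BS}, they showed that the action of renormalization on the top cohomology of a tiling space governs the deviation of ergodic integrals, as long as the deviation exceeds the contribution of the boundary. One of their motivations was the rate of convergence to the density of states \cite{ST2}. Here the same action determines a singularity of the density of states itself.

Two things have to be added to the linear theory. First, a potential competes with the planar Laplacian at scale $L$ as soon as its integral over a region of size $L$ is of order one. We therefore need ergodic integrals to precision $o(1)$, far below the boundary term. For smooth averages of symmetric functions we find that just two terms survive: the mean, and a multiple of $\Delta h$. Second, the problem is nonlinear in $V$, and $\Delta h$ is a neutral direction, so linearization does not decide what happens at large scales. We use Sutherland's states to produce a curve of renormalization orbits that stay small forever. Every nearby operator, at its ground state energy, turns out to be asymptotic to one of them. The exponent of $N$ is then fixed by planar duality.

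The elimination of frequency shells that we use is standard in constructive field theory; compare \cite{BCFS}, and \cite{GM} for a quasiperiodic model. Planar duality was used in a similar way in \cite{BDG}, for conductances given by the exponential of a Gaussian free field.

\subsection{Statement of results}
Let $\Omega$ be the Penrose tiling space and $\tau=(1+\sqrt5)/2$. Translations and the group $C_{10}$ of rotations by multiples of $\pi/5$ act on $\Omega$. A rule that assigns to each $\T\in\Omega$ a function, a measure or a kernel is \textbf{covariant} if it commutes with translations, and \textbf{isotropic} if it also commutes with $C_{10}$. It is \textbf{local} if its value near a point depends only on a patch of fixed radius, called its range. Write $\T\sim_r\T'$ if $\T$ and $\T'$ have the same tiles meeting the ball $B_r(0)$.

Let $\mathfrak B$ be the Banach space of real isotropic functions on vertices with
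$$\|V\|=\sup|V|+\sup_{r\ge1}\ \sup_{\T\sim_r\T'}r^3|V_\T(0)-V_{\T'}(0)|<\infty,$$
where $0$ is a vertex. It contains all local isotropic potentials. Fix positive, local, isotropic conductances $c_{pp'}$ on the edges of the rhombi, for instance $c\equiv1$, and put
$$(H_Vf)(p)=\sum_{p'\sim p}c_{pp'}\big(f(p)-f(p')\big)+V(p)f(p).$$
The height function $h$ is defined in \S\ref{sec:height}. Let $\Lambda(\beta)>1$ be given by
\begin{equation}\label{eq:Lambda}
\Lambda(\beta)+\Lambda(\beta)^{-1}=5+2\cosh\beta .
\end{equation}
Thus $\Lambda(0)=\tau^4$, and $\Lambda(\beta)>\tau^4$ for $\beta\ne0$.

\begin{theorem}\label{thm:main}
There are a neighborhood $\mathcal U$ of $0$ in $\mathfrak B$ and real analytic functions $E_0,\kappa:\mathcal U\to\R$ such that the following hold for all $V\in\mathcal U$ and $\T\in\Omega$.
\begin{enumerate}
\item $E_0(V)$ is the bottom of the spectrum of $H_V$. Up to a constant factor, $H_V\psi=E_0(V)\psi$ has exactly one positive solution, and
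$$\psi(p)=e^{\kappa(V)h(p)}\,\hat\psi(\T-p),$$
where $\hat\psi$ is a positive continuous function on the compact space of tilings with a vertex at the origin.
\item For $0<\varepsilon\le1$,
$$N(E_0(V)+\varepsilon)\asymp\varepsilon^{\gamma},\qquad \gamma=\frac{4\log\tau}{\log\Lambda(2\kappa(V))}.$$
\item $\kappa(0)=0$ and the differential of $\kappa$ does not vanish on $\mathcal U$. In particular $\kappa(V)\neq0$ and $\gamma<1$ outside an analytic hypersurface.
\end{enumerate}
\end{theorem}

The multifractal exponents computed in \cite{Su,MJ} for functions of this form are therefore those of the true ground state.

\begin{corollary}\label{cor:multi}
For $V\in\mathcal U$, $q\in\R$ and all balls $B$ of radius $r\ge2$,
$$\frac{\sum_{p\in B}\psi(p)^{2q}}{\big(\sum_{p\in B}\psi(p)^2\big)^q}\asymp r^{-d_q},\qquad d_q=\frac{q\log\Lambda(2\kappa)-\log\Lambda(2q\kappa)}{2\log\tau}.$$
\end{corollary}

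\begin{remark}
An explicit example is $c\equiv1$ with $V(p)$ equal to $s$ times the number of outgoing minus incoming arrows at $p$. Then $\kappa=s+O(s^2)$; see \S\ref{sec:proof}.
\end{remark}

\begin{remark}
The theorem is a weak coupling result. It covers the operators $-\mathrm{Adjacency}+s\cdot\mathrm{degree}$ studied in \cite{MJ} for $s$ near $1$, but we do not decide whether $\kappa$ vanishes along that particular family. It does not reach the pure hopping model $s=0$, for which the conjecture remains open.
\end{remark}

\subsection{Outline}
In \S\ref{sec:back} we recall the tiling and its height function. In \S\ref{sec:erg} we prove the deviation estimates. The renormalization map is defined and studied in \S\ref{sec:ren}, and in \S\ref{sec:graph} it is applied to the operator on the graph to construct the ground state. In \S\ref{sec:ids} we estimate the density of states and prove Theorem \ref{thm:main}.

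\section{Background}\label{sec:back}
Cut each rhombus into two Robinson triangles. We write a triangle as $(A,B,C)$, with apex $A$ and base $BC$ along the cut. It is \emph{acute} or \emph{obtuse} according as the angle at $A$ is $\pi/5$ or $3\pi/5$. The subdivision rule is:
\begin{itemize}
\item an acute triangle gives the acute $(C,P,B)$ and the obtuse $(P,C,A)$, where $P=A+(B-A)/\tau$;
\item an obtuse triangle gives the obtuse $(Q',C,A)$ and $(Q,Q',B)$ and the acute $(Q',Q,A)$, where $Q=B+(A-B)/\tau$ and $Q'=B+(C-B)/\tau$.
\end{itemize}
We use the following standard facts \cite{AP,So}. Each $\T\in\Omega$ has a unique sequence of tilings $\T_k$ by level-$k$ supertiles, and $\T_k$ is determined by $\T$ with range $O(\tau^k)$. The map $\Phi\T=\tau^{-1}\T_1$ is a homeomorphism commuting with $C_{10}$. The translation action is uniquely ergodic; we write $\bar f$ for the mean of $f$. There is $K$ such that every patch of radius $r\ge1$ occurs in every ball of radius $Kr$ of every tiling (\emph{linear repetitivity}).

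\subsection{The height function}\label{sec:height}
Put an arrow on each edge $AB$, pointing to $B$ in an acute triangle and to $A$ in an obtuse one. By the matching rules, adjacent triangles meet along edges with the same name, arrows agree, and a vertex labeled $C$ in one triangle is labeled $C$ in all. The \textbf{height function} $h$ on the vertices increases by $1$ along arrows and is constant along edges $AC$. It is defined up to an additive constant.

Give each triangle the height of its apex, and convolve the resulting function with a smooth radial bump of integral one. This gives a smooth function, still denoted $h$, with local isotropic gradient. On vertices it differs from the original $h$ by a local isotropic function, so Theorem \ref{thm:main} is the same for both.

\begin{lemma}\label{lem:height}
Let $h_k(y)=(-1)^kh_{\Phi^k\T}(\tau^{-k}y)$. The additive constants can be chosen so that
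\begin{equation}\label{eq:g}
h_k(y)-h_{k+1}(y)=(-1)^kg_{\Phi^k\T}(\tau^{-k}y)
\end{equation}
for a smooth local isotropic function $g$, and so that for each $\beta\in\R$, each level-$k$ supertile $t$ and $y\in t$,
\begin{equation}\label{eq:volume}
\int_te^{\beta h}\asymp\Lambda(\beta)^{k/2}e^{\beta h_k(y)} .
\end{equation}
Moreover $|h(y)-h(y')|\lesssim\log(2+|y-y'|)$, and the oscillation of $h$ on any ball of large radius $r$ is at least $c\log r$, with $c>0$.
\end{lemma}
\begin{proof}
Suppose the apex of a level-one supertile has height $a$ in $\T$. From the subdivision rule, if the supertile is acute, its acute tile has height $a-1$, its obtuse tile has height $a$, and $h(B)=h(C)=a-1$. If it is obtuse, its acute tile has height $a$, its obtuse tiles have heights $a$ and $a+1$, and $h(B)=a+1$, $h(C)=a-1$. So $-h-\mathbf 1_C$ is a height function for $\T_1$, where $\mathbf 1_C$ is the indicator of the $C$-vertices of $\T_1$. We use this normalization at every level. The height of a tile plus the height of its parent is then $0$ or $\pm1$, according to the position of the tile. This gives \eqref{eq:g}.

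It also shows that the integral of $e^{\beta(h-h_k)}$ over $t$ is comparable to the entries of the product $\cdots M(\beta)M(-\beta)M(\beta)$ of $k$ factors, where
$$M(\beta)=\begin{pmatrix}e^{-\beta}&1\\1&1+e^{\beta}\end{pmatrix}.$$
The matrix $M(-\beta)M(\beta)$ has trace $5+2\cosh\beta$ and determinant $1$, which proves \eqref{eq:volume}. The logarithmic upper bound follows from \eqref{eq:g} and $|\nabla h_k|\lesssim\tau^{-k}$. Since $\Lambda(\pm1)>\tau^4$, \eqref{eq:volume} forces $h-h_k$ to take values above $ck$ and below $-ck$ on $t$ for large $k$.
\end{proof}

\subsection{Norms}
Write $\langle y\rangle=1+|y|$. For a covariant kernel $A$, which may be a measure in its second variable, and $t\in\{1,3\}$, put
$$\|A\|_t=\sup_\T\int\langle y\rangle^8|A_\T(0,y)|\,dy+\sup_{r\ge1}\ \sup_{\T\sim_r\T'}r^t\int\langle y\rangle^4|A_\T(0,y)-A_{\T'}(0,y)|\,dy.$$
Covariant functions are normed as multiplication operators. We have $\|AB\|_t\lesssim\|A\|_t\|B\|_t$ and $\|Af\|_t\lesssim\|A\|_t\|f\|_t$. Indeed, around intermediate points in $B_{r/2}(0)$ the two tilings agree to distance $r/2$, and the other intermediate points contribute $O(r^{-4})$. Hence $1+A$ is invertible when $\|A\|_t$ is small. All these operators act on functions that are $O(\langle y\rangle^2)$.

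Fix a smooth radial $\chi:\R^2\to[0,1]$ with $\chi(\xi)=1$ for $|\xi|\le1$ and $\chi(\xi)=0$ for $|\xi|\ge2$. Put $\chi_L(\xi)=\chi(L\xi)$, $\Pi_L=\chi_{L/2}$ and $\Pi=\Pi_1$, so that $\Pi_L\chi_L=\chi_L$. The same letters denote the corresponding Fourier multipliers.

\section{Cohomology and ergodic integrals}\label{sec:erg}
For a Schwartz function $\varphi$ and $L\ge1$, write $\varphi_L(y)=\varphi(y/L)$. The estimates of this section are uniform in $\T$, and depend on $\varphi$ through finitely many Schwartz seminorms.

\begin{lemma}\label{lem:first}
There is $\eta\in(0,1)$ such that
\begin{equation}\label{eq:first}
|\langle\nu-\bar\nu,\varphi_L\rangle|\lesssim L^{2-\eta}
\end{equation}
for every local covariant measure $\nu$, uniformly for bounded range and bounded mass on unit balls. The same holds for $\nu=f\,dy$ and for $\nu=\sum_pf(p)\delta_p$, summed over vertices, with constant $O(\|f\|_1)$.
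\end{lemma}
\begin{proof}
For local $\nu$, the mass of a supertile of a suitable fixed level depends only on its collared type; boundary points are assigned to tiles by a fixed covariant convention. The collared substitution matrix is primitive. By the Perron--Frobenius theorem, $(\nu-\bar\nu)(t)=O(\tau^{(2-\eta_0)k})$ for level-$k$ supertiles $t$, with some $\eta_0>0$. Take $\tau^k\asymp L^{1/2}$ and replace $\varphi_L$ by a constant on each of these supertiles. This gives \eqref{eq:first}.

For the last statement, approximate $f$ within $O(\tau^{-k}\|f\|_1)$ by a function of range $\tau^k$. After rescaling, it has bounded range with respect to $\Phi^k\T$. Apply the first case at scale $L/\tau^k$ and decrease $\eta$.
\end{proof}

The group $H^2(\Omega;\R)$ is the space of smooth local covariant functions modulo divergences of smooth local covariant vector fields \cite{KP}. Measures may be used instead, since a local measure differs from its mollification by the divergence of a local vector measure. By \cite{AP,ORS}, if $x$ denotes the rotation by $\pi/5$, then as a representation of $C_{10}$
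$$H^2(\Omega;\mathbb Q)\cong\big(\mathbb Q[x]/(x-1)\big)^2\oplus\big(\mathbb Q[x]/(x+1)\big)^2\oplus\mathbb Q[x]/(x^4-x^3+x^2-x+1).$$
For a covariant distribution $\nu$, let $\nu^{(j)}_\T$ be the push-forward of $\nu_{\Phi^j\T}$ under dilation by $\tau^j$. The map $\nu\mapsto\nu^{(1)}$ induces $\Phi^*$ on $H^2$. We need two consequences.
\begin{itemize}
\item[(C1)] The invariant part of $H^2$ is two-dimensional and rational. On the area class $\Phi^*$ has eigenvalue $\tau^{-2}$. So on the line of invariant classes of mean zero it has the conjugate eigenvalue $\tau^{2}$.
\item[(C2)] The standard representation $\R^2$ occurs exactly once in $H^2(\Omega;\R)$.
\end{itemize}
By (C1), no invariant class other than the area contributes at order one. However, the divergence of a vector field from (C2) does. Related shifts of deviation exponents by an integer occur in \cite{Ro}.

\begin{proposition}\label{prop:second}
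There is a unique bounded linear functional $\D$ on the isotropic functions with $\|f\|_3<\infty$ such that
$$|\langle f-\bar f-\D(f)\Delta h,\varphi_L\rangle|\lesssim L^{-\eta}\|f\|_3 .$$
It satisfies $\D(\Delta h)=1$, $\D(f^{(2j)})=\D(f)$ and $\D(\chi_Mf)=\D(f)$ for all $M>0$.
\end{proposition}
\begin{proof}
Say that a covariant distribution $\nu$ \emph{has charge $a$} if $|\langle\nu-a\Delta h,\varphi_L\rangle|\lesssim L^{-\eta}$.

\emph{Step 1.} If $G$ is a local matrix-valued measure, then $\sum\partial_i\partial_jG_{ij}$ has charge $0$. This is Lemma \ref{lem:first}, since $\int\partial_i\partial_j\varphi=0$. Applying it to $\Delta g$ at each level and summing \eqref{eq:g}, we get $|\langle\Delta(h-h_j),\varphi_L\rangle|\lesssim(\tau^j/L)^\eta$ for $\tau^j\le L$. Taking $\tau^j\asymp L$ gives $\langle\Delta h,\varphi_L\rangle=O(1)$. Also, if $\nu$ has charge $a$, then
\begin{equation}\label{eq:scale}
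|\langle\nu^{(j)}-(-1)^ja\Delta h,\varphi_L\rangle|\lesssim(\tau^j/L)^\eta\qquad(\tau^j\le L).
\end{equation}

\emph{Step 2.} Charges are unique. Otherwise $\Delta h$ would have charge $0$, so that $(\chi_L-\chi_{2L})h\to0$ uniformly. Now $(1-\chi)h$ is bounded, and $\nabla\chi_Lh=O(1/L)$ by \eqref{eq:g} and Lemma \ref{lem:first}. The oscillation of $h$ on balls of radius $L$ would then be $o(\log L)$, contrary to Lemma \ref{lem:height}.

\emph{Step 3.} If $F$ is a local isotropic vector measure, then $\dv F$ has a charge. By Steps 1 and 2, the class of $\nabla h$ in $H^2\otimes\R^2$ is not zero. By (C2), $\nabla h$ and its rotation $\nabla^\perp h$ span the classes of isotropic vector fields. So $F=a\nabla h+b\nabla^\perp h+\dv G$ with $G$ local, and $\dv F$ has charge $a$.

\emph{Step 4.} Every local isotropic measure $\nu$ of mean zero has a charge. By (C1), $\nu=\tau^{-2}\nu^{(1)}+\dv F$ with $F$ local. Averaging over $C_{10}$ makes $F$ isotropic. Thus
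$$\nu=\tau^{-2k}\nu^{(k)}+\sum_{j<k}\tau^{-2j}(\dv F)^{(j)} .$$
Take $\tau^k\asymp L$. If $\dv F$ has charge $a$, then by \eqref{eq:scale} $\nu$ has charge $a\sum_{j\ge0}(-\tau^{-2})^j$.

\emph{Step 5.} Let $f$ be isotropic, of mean zero and of range at most a fixed constant. Expanding the test function to second order at the centroid $p_t$ of each tile gives
$$f=\sum_tc_t\delta_{p_t}-\dv\sum_tb_t\delta_{p_t}+\sum\partial_i\partial_jG_{ij},$$
where $c$, $b$, $G$ have bounded range and size $O(\|f\|_\infty)$. The rules $c$ and $b$ belong to finite-dimensional spaces. So $f$ has a charge, and both the charge and the implied constant are $O(\|f\|_\infty)$.

In general, $f-\bar f=\sum_{j\ge0}f_j$, where $f_j$ is isotropic, of mean zero and range $\tau^j$, and $\|f_j\|_\infty\lesssim\tau^{-3j}\|f\|_3$. Rescaling and \eqref{eq:scale} give numbers $a_j=O(\tau^{2j}\|f_j\|_\infty)$ with
$$|\langle f_j-a_j\Delta h,\varphi_L\rangle|\lesssim\tau^{2j}\|f_j\|_\infty(\tau^j/L)^\eta .$$
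For $L<\tau^j$ this is the trivial bound. Since $\eta<1$ we may sum over $j$, and put $\D(f)=\sum a_j$.

Linearity and the first two identities follow from uniqueness and \eqref{eq:scale}. For the third, note that $\chi_M\varphi_L=(\chi_{M/L}\varphi)_L$ and that $\chi_{M/L}\varphi\to\varphi$ in the Schwartz space as $L\to\infty$.
\end{proof}

\section{Renormalization}\label{sec:ren}
Let $\lambda=\tau^{2k_0}\ge16$; it will be fixed in \S\ref{sec:lin}. Let $S$ be the operation of rescaling by $\lambda$:
$$(Sf)_\T(y)=f_{\Phi^{-2k_0}\T}(\lambda y),\qquad (SA)_\T(y,y')=\lambda^2A_{\Phi^{-2k_0}\T}(\lambda y,\lambda y').$$
If $\T\sim_r\T'$, then $\Phi^{-2k_0}\T\sim_{\lambda r}\Phi^{-2k_0}\T'$.

\subsection{The renormalization map}
Let $\cZ_t$ be the complex Banach space of pairs $Z=(\alpha,W)$, where $\alpha\in\mathbb C$ and $W$ is an isotropic kernel, equal to its transpose, with $\|W\|_t<\infty$. A small $Z$ stands for the operator
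$$\E_Z=-\Delta+\chi^{[\alpha]}W,\qquad\chi^{[\alpha]}=\frac{(1+\alpha)\chi}{1+\alpha\chi}.$$
Like $\chi$, the symbol $\chi^{[\alpha]}$ equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. Let $\mathfrak a(W)$ be the mean of the function $-\frac14\int W(y,y+z)|z|^2\,dz$.

\begin{definition}
The \textbf{renormalization} of $Z$ is $\cR Z=(\alpha',W')$, where
$$\Gamma=(\chi^{[\alpha]}-\chi_\lambda)(-\Delta)^{-1},\qquad W^\sharp=W(1+\Gamma W)^{-1},$$
$$\alpha'=\mathfrak a(W^\sharp),\qquad W'=\frac{\lambda^2}{1+\alpha'}\,S\big[\Pi_\lambda(W^\sharp+\alpha'\Delta)\Pi_\lambda\big].$$
\end{definition}
Since $\Gamma$ has a Schwartz kernel, $\cR$ is holomorphic near $0\in\cZ_t$. We have $\cR Z=\cL Z+O(\|Z\|^2)$, where
$$\cL(\alpha,W)=\Big(\mathfrak a(W),\ \lambda^2S\big[\Pi_\lambda(W+\mathfrak a(W)\Delta)\Pi_\lambda\big]\Big).$$

Consider an orbit $Z_n=(\alpha_n,W_n)=\cR^nZ$. In identities that involve several levels, we transport the operators of level $n$ back to the original tiling and units. Thus $W_n$ stands for $\lambda^{-2n}S^{-n}W_n$, $\Gamma_n$ for $\lambda^{2n}S^{-n}\Gamma_n$, and $\E_n=-\Delta+\chi^{[\alpha_n]}_{\lambda^n}W_n$. Norms always refer to the rescaled objects.

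\begin{lemma}\label{lem:step}
Let $u=O(\langle y\rangle^2)$. If the Fourier transform of $u$ is supported in $\operatorname{supp}\chi_{\lambda^{n+1}}$, then that of $(1+\Gamma_nW_n)^{-1}u$ is supported in $\operatorname{supp}\chi_{\lambda^n}$, and
\begin{equation}\label{eq:step}
\E_n(1+\Gamma_nW_n)^{-1}u=(1+\alpha_{n+1}\chi_{\lambda^{n+1}})\,\E_{n+1}u .
\end{equation}
If instead $\E_nu=0$, then $u'=\chi_{\lambda^{n+1}}u$ satisfies $u=(1+\Gamma_nW_n)^{-1}u'$ and $\E_{n+1}u'=0$.
\end{lemma}
\begin{proof}
Take $n=0$ and $v=(1+\Gamma W)^{-1}u=u-\Gamma Wv$. Then $-\Delta v=-\Delta u-(\chi^{[\alpha]}-\chi_\lambda)Wv$, so
$$\E_0v=-\Delta u+\chi_\lambda W^\sharp u=(1+\alpha'\chi_\lambda)(-\Delta u)+\chi_\lambda(W^\sharp+\alpha'\Delta)u .$$
This is \eqref{eq:step}, because $\Pi_\lambda u=u$ and $\chi_\lambda\Pi_\lambda=\chi_\lambda$. If $\E_0u=0$, then $\Gamma Wu=(1-\chi_\lambda)(-\Delta)^{-1}\Delta u$. Hence $(1+\Gamma W)u=\chi_\lambda u$, and \eqref{eq:step} applies.
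\end{proof}

\subsection{The linearization}\label{sec:lin}
Write $W1$ for the function obtained by applying $W$ to the constant $1$.

\begin{lemma}\label{lem:contract}
For $t\in\{1,3\}$, with constants independent of $\lambda$:
\begin{enumerate}
\item $\|S\chi_\lambda(f-\bar f)\|_t\lesssim\lambda^{-\eta/2}\|f\|_t$;
\item $\|\lambda^2S[\Pi_\lambda(W-W1+\mathfrak a(W)\Delta)\Pi_\lambda]\|_t\lesssim\lambda^{-\eta/2}\|W\|_t$ for $(\alpha,W)\in\cZ_t$;
\item $\|\lambda^2S[\Pi_\lambda f\Pi_\lambda]\|_3\lesssim\lambda^{-\eta/2}\|f\|_3$ if $f$ is isotropic and $\bar f=\D(f)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Normalize the norms on the right to $1$. In each case we show that the first term of the norm is $O(\lambda^{-\eta})$, and that the difference between tilings $\T\sim_r\T'$ is $O(\lambda^{-1}r^{-t}+\lambda^2r^{-M})$ for every $M$. This suffices: use the first bound for $r\le\lambda^{\eta/6}$ and the second for larger $r$.

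For (1) the first bound is Lemma \ref{lem:first}. The second follows by splitting the convolution at distance $\lambda r/2$.

Let $\theta$ be the convolution kernel of $\Pi$. In (3) the kernel at $(0,p)$ is $\int f(z)\theta(z/\lambda)\theta(p-z/\lambda)\,dz$. The Schwartz seminorms of $\theta(\cdot)\theta(p-\cdot)$ decay rapidly in $p$, so the first bound is Proposition \ref{prop:second}. The same splitting bounds the difference by $O(\lambda^2(\lambda r)^{-3}+\lambda^2r^{-M})$.

For (2), since $W$ equals its transpose, the kernel of $\lambda^2S[\Pi_\lambda(W-W1)\Pi_\lambda]$ at $(0,p)$ is
\begin{equation}\label{eq:form}
-\frac12\iint W(z,z')\Big[\theta\Big(\frac z\lambda\Big)-\theta\Big(\frac{z'}\lambda\Big)\Big]\Big[\theta\Big(p-\frac z\lambda\Big)-\theta\Big(p-\frac{z'}\lambda\Big)\Big]dz\,dz' .
\end{equation}
The region $|z-z'|>\lambda$ contributes $O(\lambda^{-6})$ after integration against $\langle p\rangle^8$. On the rest, Taylor's formula gives
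$$-\frac1{2\lambda^2}\sum_{i,j}\int a_{ij}(z)\,\big[\partial_i\theta\cdot\partial_j(\theta(p-\cdot))\big](z/\lambda)\,dz+O(\lambda^{-1}\langle p\rangle^{-M}),$$
where $a_{ij}(z)=\int W(z,z+v)v_iv_j\,dv$. By isotropy $\bar a_{ij}=-2\mathfrak a(W)\delta_{ij}$. By Lemma \ref{lem:first} the last display is the kernel of $-\mathfrak a(W)\Pi\Delta\Pi$, up to $O(\lambda^{-\eta}\langle p\rangle^{-M})$. This is the first bound. For the second, put the difference of the two kernels in \eqref{eq:form}. The two brackets gain $\min(1,|z-z'|^2/\lambda^2)$, which cancels the area $\lambda^2$. Splitting at $|z|=\lambda r/2$ then gives $O((\lambda r)^{-t}+r^{-M})$.
\end{proof}

Give $\cZ_t$ the norm $\|Z\|=\|W\|_t+\epsilon_0|\alpha|$, with $\epsilon_0$ so small that $\epsilon_0|\mathfrak a(W)|\le\frac18\|W\|_t$. On $\cZ_3$ define
$$\ell(Z)=\big(\overline{W1},\ \D(W1)\big)\in\mathbb C^2 .$$
Note that $\Pi_\lambda f\Pi_\lambda=\Pi_\lambda(\chi_2f)\Pi_\lambda$, since $\lambda\ge16$. By Lemma \ref{lem:contract} and Proposition \ref{prop:second}, we can fix $\lambda$ so large that
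\begin{gather}
\|S\chi_\lambda(f-\bar f)\|_t\le\tfrac14\|f-\bar f\|_t,\qquad\|\cL Z\|\le\tfrac14\|Z\|+C\|\chi_2(W1)\|_t\qquad(t=1,3),\label{eq:weak}\\
\ell(\cL Z)=\operatorname{diag}(\lambda^2,1)\,\ell(Z),\qquad\|\cL Z\|\le\tfrac14\|Z\|\quad\text{on }\ker\ell\subset\cZ_3 .\label{eq:strong}
\end{gather}
From now on constants may depend on $\lambda$.

\subsection{Sutherland orbits}\label{sec:suth}
For $m\ge1$ put $\phi^m=h-h_{2k_0m}$. Put also $\phi^\infty=h$, and $\phi^m=0$ for $m\le0$. We use $t=3$ when $m=\infty$ and $t=1$ otherwise. The finite values of $m$ are needed only in \S\ref{sec:ids}.

For small complex $\kappa$ and $\phi=\phi^m$, write $A^\phi=e^{-\kappa\phi}Ae^{\kappa\phi}$. This kernel is covariant even for $m=\infty$. Uniformly in $m$,
\begin{equation}\label{eq:twist}
\|(A^\phi-A)v\|_t\lesssim|\kappa|\,\|A\|_t\|v\|_t .
\end{equation}
Indeed, $|e^{\kappa(\phi(y)-\phi(0))}-1|\lesssim|\kappa|\langle y\rangle$ by Lemma \ref{lem:height}. Let $\T\sim_r\T'$ with $r$ large, and $|y|\le r/2$. The increments $h(y)-h(0)$ agree for the two tilings. The increments of $h_{2k_0m}$ are $O(|y|/\lambda^m)$, and agree if $r\ge C\lambda^m$; so they differ by $O(|y|/r)$. Points with $|y|>r/2$ contribute $O(|\kappa|r^{-7})$. This proves \eqref{eq:twist}.

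For $1\le m\le\infty$, the function $\psi^m=e^{\kappa\phi^m}$ solves $(-\Delta+U)\psi^m=0$, where
$$U=\kappa\Delta\phi^m+\kappa^2|\nabla\phi^m|^2 .$$
The same considerations give $\|U\|_t\lesssim|\kappa|$. Let $\Gamma_{-1}=(1-\chi)(-\Delta)^{-1}$. Its kernel and the gradient of its kernel are integrable against every power of $\langle y\rangle$. Put
$$Z_0^{\kappa,m}=\big(0,\ \Pi U(1+\Gamma_{-1}U)^{-1}\Pi\big).$$
Lemma \ref{lem:step} holds for $n=-1$, with the same proof, if we put $\E_{-1}=-\Delta+U$ and $W_{-1}=U$ and drop the conclusion about Fourier support. Let $u_{-1}=\psi^m$, and $u_n=\chi_{\lambda^n}\psi^m$ for $n\ge0$.

\begin{proposition}\label{prop:suth}
There is $\kappa_0>0$ such that for $|\kappa|\le\kappa_0$ and $1\le m\le\infty$, the orbit $Z_n^{\kappa,m}=\cR^nZ_0^{\kappa,m}$ is defined for all $n$, and
$$\|Z_n^{\kappa,m}\|\lesssim\epsilon_n:=|\kappa|\min(1,2^{m-n}).$$
Along this orbit, for $n\ge-1$, we have $\E_nu_n=0$, $u_n=(1+\Gamma_nW_n)^{-1}u_{n+1}$, and
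\begin{equation}\label{eq:ratio}
\Big|\frac{u_{n+1}(y')}{u_n(y)}-1\Big|\lesssim|\kappa|\Big\langle\frac{y-y'}{\lambda^n}\Big\rangle,\qquad|\nabla u_n|\lesssim\lambda^{-n}|u_n| .
\end{equation}
The constants do not depend on $m$.
\end{proposition}
\begin{proof}
In the units of level $n\ge0$, write $u_n=c_ne^{\kappa\phi^{m-n}}v_n$, where $c_n$ is a constant and $v_n$ is isotropic with mean $1$. By \eqref{eq:twist}, $\|v_0-1\|_t\lesssim|\kappa|$. For $n<m$, the function $v_{n+1}$ is a multiple of $S[e^{\kappa\phi^1}(\chi_\lambda)^{\phi^{m-n}}v_n]$. For $n\ge m$ it equals $S\chi_\lambda v_n$. By \eqref{eq:weak} and \eqref{eq:twist},
$$\|v_{n+1}-1\|_t\le\tfrac14\|v_n-1\|_t+C|\kappa|\mathbf 1_{n<m},\qquad c_{n+1}/c_n=1+O(\kappa).$$
Hence $\|v_n-1\|_t\lesssim\epsilon_n$. This gives the first bound in \eqref{eq:ratio}. The second follows from $u_n=\Pi_{\lambda^n}u_n$, and is immediate for $n=-1$.

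Suppose the orbit is small up to level $n$. By Lemma \ref{lem:step}, $\E_nu_n=0$. Apply $\chi_2$ to this equation, in the units of level $n$. With $\phi=\phi^{m-n}$ we get
$$(\chi_2W_n)^\phi v_n=(\Delta\chi_2)^\phi v_n .$$
The operator $\Delta\chi_2$ annihilates constants, so \eqref{eq:twist} gives $\|\chi_2(W_n1)\|_t\lesssim\epsilon_n$. In other words, the known solution controls the directions that $\cL$ does not contract. By \eqref{eq:weak},
$$\|Z_{n+1}\|\le\tfrac14\|Z_n\|+C\epsilon_n+C\|Z_n\|^2 .$$
For small $\kappa_0$ the bound on the orbit follows by induction.
\end{proof}

\subsection{Stable leaves}
Write $Z_n^\kappa=Z_n^{\kappa,\infty}\in\cZ_3$. These depend holomorphically on $\kappa$, and
\begin{equation}\label{eq:transversal}
\ell(Z_0^\kappa)=(0,\kappa)+O(\kappa^2).
\end{equation}
A covariant function $v$ is \emph{transversally continuous} if $\sup_{\T\sim_r\T'}|v_\T(0)-v_{\T'}(0)|\to0$ as $r\to\infty$.

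\begin{proposition}\label{prop:leaf}
For small $\delta>0$ there is a holomorphic function $q(\kappa,Z)\in\mathbb C^2$, defined for $|\kappa|<\delta$ and $Z\in\cZ_3$ with $\|Z\|<\delta$, which is real for real arguments and satisfies
$$q(\kappa,Z)=\ell(Z)-(0,\kappa)+O(\delta^2).$$
If $q(\kappa,Z)=0$, then $\E_Zu=0$ has a solution $u=e^{\kappa h}v$ with Fourier transform supported in $\operatorname{supp}\chi$. Here $v=1+O(\delta)$ is isotropic and transversally continuous, and is real if $\kappa$ and $Z$ are.
\end{proposition}
\begin{proof}
By \eqref{eq:strong}, $\cZ_3$ is the direct sum of $\ker\ell$ and an $\cL$-invariant plane on which $\cL$ has eigenvalues $\lambda^2$ and $1$. Let $\pi_s,\pi_u$ be the two projections. Put
$$Q_n(Y)=\cR(Z_n^\kappa+Y)-\cR(Z_n^\kappa)-\cL Y .$$
This vanishes at $0$, and has Lipschitz constant $O(\delta)$ for $\|Y\|=O(\delta)$. Consider the Lyapunov--Perron equation
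$$Y_n=\cL^n\pi_s(Z-Z_0^\kappa)+\sum_{j<n}\cL^{n-1-j}\pi_sQ_j(Y_j)-\sum_{j\ge n}\cL^{n-1-j}\pi_uQ_j(Y_j).$$
In the norm $\sup_n2^n\|Y_n\|$, the right side is a contraction of a ball of radius $O(\delta)$. Its fixed point is holomorphic in $(\kappa,Z)$, and $Z_n^\kappa+Y_n$ is an orbit of $\cR$. Moreover $\pi_sY_0=\pi_s(Z-Z_0^\kappa)$ and $\pi_uY_0=O(\delta^2)$. Put $q=\ell(Z-Z_0^\kappa-Y_0)$. The expansion of $q$ follows from \eqref{eq:transversal}. If $q=0$, then $Z=Z_0^\kappa+Y_0$, so
\begin{equation}\label{eq:asymp}
\|\cR^nZ-Z_n^\kappa\|\lesssim\delta2^{-n}.
\end{equation}

Now let $\Gamma_n,W_n,\E_n$ belong to the orbit of $Z$, while $u_n=\chi_{\lambda^n}e^{\kappa h}$ as before. Define the isotropic operators
\begin{equation}\label{eq:P}
P_nF=u_n^{-1}(1+\Gamma_nW_n)^{-1}(u_{n+1}F).
\end{equation}
By \eqref{eq:ratio}, $P_n$ has norm $1+O(\delta)$ on bounded functions, and it preserves transversal continuity. For the orbit $Z_n^\kappa$ the corresponding operator fixes $1$. So by \eqref{eq:asymp}, $P_n1=1+O(\delta2^{-n})$. Therefore $F_N=P_0\cdots P_{N-1}1$ converges uniformly to a transversally continuous function $F=1+O(\delta)$.

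Put $u=u_0F$. By \eqref{eq:step},
\begin{equation}\label{eq:residual}
\E_0(u_0F_N)=\Big(\prod_{0<j<N}(1+\alpha_j)\Big)(1+\alpha_N\chi_{\lambda^N})\,\E_Nu_N .
\end{equation}
Here we used that $\chi_{\lambda^j}=1$ on the support of $\chi_{\lambda^N}$ for $j<N$. By \eqref{eq:ratio} the right side is $O(\lambda^{-2N}e^{C\delta N}\langle y\rangle|u_0(0)|)$. Hence $\E_Zu=0$.
\end{proof}

\section{Ground states}\label{sec:graph}
We now show that, seen from a large scale, the operator on the graph is described by a small element of $\cZ_3$. Let $\varrho$ be the density of vertices and $G_\mu=(H_0+\mu)^{-1}$.

We use two known results. The graph has bounded degree and is roughly isometric to $\mathbb Z^2$, so the heat kernel of $H_0$ satisfies Gaussian bounds and the parabolic Harnack inequality \cite{CSC,De}. Consequently, for $0<\mu\le1$ and $d=\sqrt\mu\,\langle p-p'\rangle$,
\begin{equation}\label{eq:green}
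0\le G_\mu(p,p')\lesssim\log(2+1/d)\,e^{-cd},
\end{equation}
and the kernels $G_\mu$ are equicontinuous off the diagonal in the variables $\sqrt\mu\,p,\sqrt\mu\,p'$.

The second is the homogenization theorem for stationary ergodic networks \cite{Fa}. There is $\sigma>0$ such that, for almost every $\T$ and every $f\in C_c(\R^2)$, the function $\mu G_\mu[f(\sqrt\mu\,\cdot)]$ converges in $L^2$, after rescaling by $\sqrt\mu\to0$, to $\varrho(-\sigma\Delta+\varrho)^{-1}f$. The homogenized matrix is a scalar $\sigma$ by the $C_{10}$ symmetry.

Let $C_\mu$ be the convolution kernel of $(-\sigma\Delta+\varrho\mu)^{-1}$, with the convention $C_\mu(0)=0$.

\begin{lemma}\label{lem:hom}
As $\mu\to0$, $\ \sup_{\T,p}\mu\sum_{p'}|G_\mu(p,p')-C_\mu(p-p')|\to0$.
\end{lemma}
\begin{proof}
Fix a tiling $\T^*$ for which the homogenization theorem holds. By equicontinuity and \eqref{eq:green}, the claim holds for $\T^*$, uniformly over $|p|\le M'/\sqrt\mu$, for each $M'$. Suppose two tilings agree within distance $r$ of $p$. By the resolvent identity and \eqref{eq:green}, their kernels $G_\mu,G'_\mu$ satisfy
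\begin{equation}\label{eq:locality}
\mu\sum_{p'}|G_\mu(p,p')-G'_\mu(p,p')|\lesssim e^{-c\sqrt\mu\,r}.
\end{equation}
The same holds for the restrictions of $C_\mu$ to the two vertex sets. By linear repetitivity, every patch of radius $M/\sqrt\mu$ occurs in $\T^*$ within distance $KM/\sqrt\mu$ of the origin. Let $\mu\to0$ and then $M\to\infty$.
\end{proof}

\begin{proposition}\label{prop:ground}
There are real analytic functions $E_0,\kappa$ near $0\in\mathfrak B$ such that $H_V\psi=E_0(V)\psi$ has a solution $\psi(p)=e^{\kappa(V)h(p)}\hat\psi(\T-p)$, with $\hat\psi$ positive and continuous.
\end{proposition}
\begin{proof}
Choose a small $\delta$, and then a large even power $R$ of $\tau$. Put $\mu=\delta R^{-2}$. In this proof, the norm of an operator means $\|\cdot\|_3$ after the rescaling $S_R$ by the factor $R$, with sums in place of integrals for vertex variables. Let $\Psi$ denote restriction to the vertices, so that $\Psi^{\mathsf T}f=\sum_pf(p)\delta_p$. Both $\Psi$ and $\Pi_R\Psi^{\mathsf T}$ have norm $O(1)$. Put
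$$\tilde C=\chi_R(-\sigma\Delta+\varrho\mu\chi_R)^{-1},\qquad\Gamma_*=G_\mu-\Psi\tilde C\Psi^{\mathsf T}.$$

We claim that $\Gamma_*$ has norm $O(R^2)$, with a constant independent of $\delta$, once $R$ is large. The symbol of $C_\mu-\tilde C$ vanishes for $|\xi|\le1/R$. Off the diagonal its kernel is $O(\log(2+R/|y|)\langle y/R\rangle^{-M})$, uniformly in $\delta\le1$, and its diagonal value is $O(\log(2/\delta))$. So $\Psi(C_\mu-\tilde C)\Psi^{\mathsf T}$ has norm $O(R^2)$. For fixed $\delta$, Lemma \ref{lem:hom} together with \eqref{eq:green} and \eqref{eq:locality} shows that $G_\mu-\Psi C_\mu\Psi^{\mathsf T}$ has norm $o(R^2)$. This proves the claim.

Allow $V$ and $E$ to be complex. Let $\langle V\rangle$ be the average of $V$ over vertices, and put $e=\sigma^{-1}\varrho R^2(\langle V\rangle-E)$. Assume $\|V\|<\mu$ and $|e|<\delta$. Then $B=V-E-\mu$ has norm $O(\mu)$, and $\Gamma_*B$ has norm $O(\delta)$. Define $Z=(0,W)$ by
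$$W=\sigma^{-1}R^2\,S_R\Big[\Pi_R\big(\varrho\mu+\Psi^{\mathsf T}B(1+\Gamma_*B)^{-1}\Psi\big)\Pi_R\Big].$$
By Lemma \ref{lem:first}, used as in Lemma \ref{lem:contract}(1), $\Pi_R(\Psi^{\mathsf T}B\Psi-\varrho\langle B\rangle)\Pi_R$ has norm $o(\mu)$ as $R\to\infty$. Thus for large $R$,
$$W=e\,\Pi^2+O(\delta^2).$$
Apply Proposition \ref{prop:leaf} with a constant multiple of $\delta$. For $|e|,|\kappa|<\delta$ we get $q(\kappa,Z)=(e,-\kappa)+O(\delta^2)$. By the Cauchy estimates and the contraction principle, $q$ has a unique zero with $|e|,|\kappa|\le\delta/2$. This zero depends holomorphically on $V$ and is real for real $V$. It defines $E_0(V)$ and $\kappa(V)$.

Let $V$ be real and $E=E_0(V)$. Let $u$ be the solution given by Proposition \ref{prop:leaf}, in the original units, and put $\psi=(1+\Gamma_*B)^{-1}\Psi u$. The equation $\E_Zu=0$ reads
$$(-\sigma\Delta+\varrho\mu\chi_R)u+\chi_R\Psi^{\mathsf T}B\psi=0,$$
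that is, $u=-\tilde C\Psi^{\mathsf T}B\psi$. Hence $\psi+G_\mu B\psi=\Psi u+\Psi\tilde C\Psi^{\mathsf T}B\psi=0$. Applying $H_0+\mu$ gives $(H_V-E)\psi=0$.

If $R=\tau^{k}$, then $u=e^{\kappa h_k}(1+O(\delta))$, and so $\psi=e^{\kappa h_k}(1+O(\delta))$. The last factor is covariant and transversally continuous. Since $h-h_k$ is local, $\psi$ has the stated form.
\end{proof}

\section{The density of states}\label{sec:ids}
In this section $\kappa$ is real and small, $\beta=2\kappa$ and $w=e^{\beta h}$. For $\tau^k\le r<\tau^{k+1}$ put $w(y,r)=e^{\beta h_k(y)}$. This changes by a bounded factor if $r$ changes by a bounded factor and $y$ moves by $O(r)$.

\subsection{Cutoff functions}
A Euclidean cutoff at scale $r$ has $w$-energy comparable to the average of $w$. By \eqref{eq:volume} this exceeds $w(y,r)$ by a power of $r$ when $\beta\ne0$. One can do much better.

\begin{proposition}\label{prop:cutoff}
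For small $|\beta|$, all $\T\in\Omega$, $y\in\R^2$, $r\ge1$ and either sign, there is a smooth $\zeta:\R^2\to[0,1]$, equal to $1$ on $B_r(y)$ and to $0$ outside $B_{1.1r}(y)$, such that
$$\int w^{\pm1}|\nabla\zeta|^2\lesssim w(y,r)^{\pm1}.$$
\end{proposition}
\begin{proof}
Replacing $\beta$ by $-\beta$, we need only treat the plus sign. We may assume that $\lambda^m\le r<\lambda^{m+1}$ with $m\ge1$. Put $k=2k_0m$ and $a=e^{\beta(h-h_k)}=(\psi^m)^2$.

\emph{Step 1: duality.} Let $b$ be a positive continuous isotropic function. Its effective conductivity $\sigma(b)$ is the minimum of the mean of $b|J|^2$ over stationary gradient fields $J$ of mean $(1,0)$. It is monotone and homogeneous in $b$, and the minimizer is characterized by $\dv(bJ)=0$. Keller's duality says that $\sigma(b)\sigma(1/b)=1$. See \cite[Chapters 1 and 7]{JKO}.

By \eqref{eq:g}, $a\asymp e^{\beta(h_1-h_{k+1})}$, uniformly in $k$. Again by \eqref{eq:g}, the right side is the dilation by $\tau$ of the function $1/a$ of the tiling $\Phi\T$. So $\sigma(a)\asymp\sigma(1/a)=1/\sigma(a)$, and
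\begin{equation}\label{eq:keller}
\sigma(a)\asymp1\quad\text{uniformly in }m.
\end{equation}

\emph{Step 2: harmonic coordinates.} Define $P_n$, $n\ge-1$, by \eqref{eq:P}, using the orbit $Z_n^{\kappa,m}$ and its solutions $u_n$. By Proposition \ref{prop:suth}, $P_n1=1$. Therefore
$$(P_nF-F)(z)=-\frac1{u_n(z)}\int(\Gamma_nW_n^\sharp)(z,z')\,u_{n+1}(z')\big(F(z')-F(z)\big)\,dz' .$$
By \eqref{eq:ratio}, this formula and its derivative in $z$ give
\begin{equation}\label{eq:lip}
\|P_nF-F\|_\infty\lesssim\epsilon_n\lambda^n\operatorname{Lip}F,\qquad\operatorname{Lip}(P_nF-F)\lesssim\epsilon_n\operatorname{Lip}F .
\end{equation}
Let $X_N=P_{-1}P_0\cdots P_{N-1}\mathrm{id}$, where $\mathrm{id}$ is the identity map of $\R^2$. Then $X_N-\mathrm{id}$ is covariant and bounded. Since $\sum_n\epsilon_n<\infty$, the gradients $\nabla X_N$ converge uniformly to a stationary gradient $\nabla X$ whose mean is the identity matrix.

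As in \eqref{eq:residual}, $(-\Delta+U)(\psi^mX_N)$ is obtained from $\E_N(u_N\mathrm{id})$ by a multiplier that is bounded in $N$. Since $\E_Nu_N=0$ and $u_N$ is bounded in $N$, we have $\E_N(u_N\mathrm{id})=[\E_N,\mathrm{id}]u_N=O(\lambda^{-N})$ for fixed $m$. Hence $\dv(a\nabla X)=0$. So $X$ is smooth, and the mean of $a|\nabla X|^2$ is $2\sigma(a)$.

By \eqref{eq:lip}, the levels $n\ge m$ change $\mathrm{id}$ by a map with Lipschitz constant $O(\kappa)$. The levels $n<m$ change the result by at most
$$C|\kappa|\sum_{n<m}\lambda^n(1+C|\kappa|)^{m-n}\lesssim|\kappa|\lambda^m$$
in the supremum norm. Thus, uniformly in $m$ and $\T$,
\begin{equation}\label{eq:flat}
|X(z)-X(z')-(z-z')|\lesssim|\kappa|(\lambda^m+|z-z'|).
\end{equation}

\emph{Step 3: the cutoff.} By linear repetitivity at level $k$, there is a constant $K'$ with the following property. In any tiling, $B_{K'r}(0)$ contains a ball $B_{2r}(y')$ on which $a$ is a translate of $a_\T|_{B_{2r}(y)}$. By \eqref{eq:keller} there is a tiling with $\int_{B_{K'r}(0)}a|\nabla X|^2\lesssim r^2$. In that tiling put
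$$\zeta(z)=f\big(|X(z)-X(y')|/r\big),$$
where $f$ is smooth and decreases from $1$ to $0$ on $[1.03,1.07]$. For small $\kappa$, \eqref{eq:flat} shows that $\zeta=1$ on $B_r(y')$ and $\zeta=0$ outside $B_{1.1r}(y')$. Also $\int a|\nabla\zeta|^2\lesssim1$. Translate $\zeta$ to $y$, and note that $w\asymp w(y,r)\,a$ on $B_{2r}(y)$.
\end{proof}

\begin{lemma}\label{lem:circuit}
Let $F$ be smooth, $y\in\R^2$ and $r\ge1$. There is a Jordan curve in the annulus $r\le|z-y|\le1.1r$, surrounding $y$, on which
$$(\operatorname{osc}F)^2\lesssim\frac1{w(y,r)}\int_{B_{2r}(y)}w|\nabla F|^2 .$$
\end{lemma}
\begin{proof}
Let $\zeta$ be the cutoff for $w^{-1}$. By the coarea formula and the Cauchy--Schwarz inequality,
$$\int_0^1\int_{\{\zeta=s\}}|\nabla F|\,ds=\int|\nabla F||\nabla\zeta|\lesssim\Big(\frac1{w(y,r)}\int_{B_{2r}(y)}w|\nabla F|^2\Big)^{1/2}.$$
Choose a regular value $s$ for which the inner integral is at most twice its average. One component of $\{\zeta=s\}$ surrounds $y$.
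\end{proof}

\subsection{Lower bound}
Let $\psi\asymp e^{\kappa h}$ be a positive solution of $H_V\psi=E_0\psi$. For finitely supported $F$,
\begin{equation}\label{eq:gsr}
\langle\psi F,(H_V-E_0)\psi F\rangle=\mathcal Q(F):=\sum_{\text{edges }pp'}c_{pp'}\psi(p)\psi(p')\big(F(p)-F(p')\big)^2 .
\end{equation}
Write $\|F\|_\psi=\|\psi F\|_{\ell^2}$. We pass from the graph to the plane by interpolating with a smooth local partition of unity, and from the plane to the graph by averaging over unit balls. Since $w$ varies by bounded factors over bounded distances, the energy of the new function on a ball is at most a constant times that of the old one on a ball with radius larger by $O(1)$. Here the energies are $\mathcal Q$ and $\int w|\nabla\cdot|^2$.

Recall that $N(E)$ is the limit, per unit area, of the number of eigenvalues at most $E$ of the compression of $H_V$ to a large ball \cite{LS}.

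\begin{proposition}\label{prop:lower}
There is $C$ such that $N(E_0+C\Lambda(\beta)^{-k/2})\gtrsim\tau^{-2k}$ for large $k$.
\end{proposition}
\begin{proof}
Take $r=\tau^k$. Transferring the cutoff of Proposition \ref{prop:cutoff} to the graph gives $F$ with $\mathcal Q(F)\lesssim w(y,r)$. By \eqref{eq:volume}, $\|F\|_\psi^2\gtrsim\Lambda(\beta)^{k/2}w(y,r)$. For $y\in4r\mathbb Z^2$ these functions have disjoint, non-adjacent supports. Apply the min--max principle.
\end{proof}

\subsection{Upper bound}
\begin{proposition}\label{prop:upper}
There is $c>0$ such that $N(E_0+c\Lambda(\beta)^{-k/2})\lesssim\tau^{-2k}$ for all $k$.
\end{proposition}
\begin{proof}
Let $F$ be finitely supported, and interpolate it. Let $F(y,r)$ be one of its values on the curve given by Lemma \ref{lem:circuit}. If $r/2\le r'\le2r$ and $|y-y'|=\max(r,r')$, the curves for $(y,r)$ and $(y',r')$ meet, because their interiors overlap and neither contains the other. Chaining a bounded number of such pairs, we get
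\begin{equation}\label{eq:chain}
|F(y,r)-F(y',r')|^2\lesssim\frac1{w(y,r)}\int_{B_{Cr}(y)}w|\nabla F|^2
\end{equation}
whenever $r\le r'\le2r$ and $|y-y'|\lesssim r$.

Assign each vertex to one tile containing it, and hence to one supertile of each level. Let $F_j$ take the value $F(y_t,\tau^j)$ on the vertices of the level-$j$ supertile $t$, where $y_t$ is its centroid. The $\psi^2$-mass of these vertices is $O(\Lambda(\beta)^{j/2}w(y_t,\tau^j))$ by \eqref{eq:volume}. The balls $B_{C\tau^j}(y_t)$ have bounded overlap. So \eqref{eq:chain} gives
$$\|F_j-F_{j+1}\|_\psi^2\lesssim\Lambda(\beta)^{j/2}\mathcal Q(F).$$
At unit scale, $\|F-F_0\|_\psi^2\lesssim\mathcal Q(F)$. Summing the geometric series,
$$\|F-F_k\|_\psi^2\lesssim\Lambda(\beta)^{k/2}\mathcal Q(F).$$
Suppose $F$ has $\psi^2$-mean zero on every level-$k$ supertile. Then it is orthogonal to $F_k$, so $\mathcal Q(F)\gtrsim\Lambda(\beta)^{-k/2}\|F\|_\psi^2$. This imposes $O(\tau^{-2k})$ linear conditions per unit area, and the min--max principle concludes the proof.
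\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Take $E_0$, $\kappa$ and $\psi$ from Proposition \ref{prop:ground}, with $\delta$ so small that the results of this section apply. By \eqref{eq:gsr}, $H_V\ge E_0$, and by Proposition \ref{prop:lower}, $E_0$ is in the spectrum. Part (2) follows from Propositions \ref{prop:lower} and \ref{prop:upper} on taking $\Lambda(\beta)^{-k/2}\asymp\varepsilon$.

For uniqueness, let $\psi F$ be another positive solution. Then $F$ is positive and harmonic for $\mathcal Q$, and its values at adjacent vertices have bounded ratio. Test the equation against $\zeta^2/F$, where $\zeta$ is the cutoff at scale $4r$ transferred to the graph. The usual logarithmic Caccioppoli inequality shows that, for large $r$, the energy of $\log F$ in $B_{3r}(0)$ is $O(\mathcal Q(\zeta))=O(w(0,r))$. By Lemma \ref{lem:circuit}, $\log F$ has bounded oscillation on the vertices next to a curve surrounding $B_r(0)$. By the maximum principle it has bounded oscillation inside. Letting $r\to\infty$ gives $\sup F\le C\inf F$. If $F$ were not constant, $F-\inf F$ would be a positive harmonic function violating this bound. This proves (1).

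For (3), consider the local isotropic potentials
$$V_s=-e^{-sh}H_0e^{sh}=-sH_0h+O(s^2),$$
where $h$ is the integer height on vertices. The function $e^{sh}$ is a positive solution of $H_{V_s}\psi=0$. By \eqref{eq:gsr} and Proposition \ref{prop:lower}, $E_0(V_s)=0$. Since $h$ is unbounded, uniqueness gives $\kappa(V_s)=s$. Thus $\kappa(0)=0$ and $d\kappa_0(-H_0h)=1$, and (3) follows after shrinking $\mathcal U$. When $c\equiv1$, $-H_0h$ is the number of outgoing minus incoming arrows, which gives the example in the introduction.

Finally, Corollary \ref{cor:multi} follows from $\psi\asymp e^{\kappa h}$ and \eqref{eq:volume}, applied with $\beta=2\kappa$ and $\beta=2q\kappa$. \qed

\end{document}
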